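\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Tm}{\boldsymbol T_{\!m+2}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\Or}{\mathcal O}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Limit Theorems for Fr\'echet Means\\ in the Space of Phylogenetic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barden, Le and Owen studied the limiting distributions of sample Fr\'echet means in the space of phylogenetic trees when the population mean lies in a stratum of co-dimension zero or one. Their argument relies on the combinatorial characterisation of geodesics and on differentiating the log map. We give a short proof that needs neither. We first write the squared distance between two trees as the minimum of one convex function. From this we deduce that the sample Fr\'echet mean is, to first order, the minimiser of an explicit quadratic, so that every case follows from the Euclidean central limit theorem. In particular, an invertibility hypothesis turns out to be redundant. In one of the four co-dimension one cases the original statement needs a correction: we obtain the correct limit and show, by an example with five leaves, that it need not be Gaussian.
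\end{abstract}

\section{Introduction}

The Fr\'echet mean is the usual substitute for the expectation when data lie in a metric space $(\boldsymbol M,d)$. For a probability measure $\mu$, it is the minimiser of the Fr\'echet function
\[x\mapsto\frac12\int_{\boldsymbol M}d(x,y)^2\,d\mu(y),\]
and the sample Fr\'echet mean is the corresponding point for the empirical measure of an \textit{iid} sample. On a Riemannian manifold, under suitable conditions, sample means are asymptotically Gaussian (cf.\ \cite{BP} and \cite{KL}).

The space of phylogenetic trees, constructed in \cite{BHV}, is a union of Euclidean orthants, one for each tree topology. It has non-positive curvature but is not a manifold, and sample means may stick to its lower-dimensional strata. This behaviour was analysed for open books in \cite{HH} and for trees with four leaves in \cite{BLO1}. For any number of leaves, Barden, Le and Owen \cite[Theorems 2 and 3]{BLO} treated means lying in a top-dimensional stratum or in one of co-dimension one. They start from the description of geodesics in \cite{MO} and \cite{OP}, unfold each geodesic to compute the log map, differentiate that map, and then examine the possible positions of the sample mean case by case. Later work covers higher co-dimension by longer arguments: \cite{BL} uses directional limits of the log map on orthant spaces, and \cite{MMT} uses tangential collapse and random tangent fields.

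In this paper we prove the two theorems of \cite{BLO} from first principles. We optimise over the times at which edges vanish and appear along a path, which expresses the squared distance as a minimum. Inserting the minimiser for one tree into the problem for a nearby tree then gives a second order expansion with a dominated remainder. Besides the $CAT(0)$ property and its standard consequences, we use only Lagrange multipliers and the Euclidean strong law and central limit theorem. One statement cannot be proved as it stands. Theorem 3$(c)$ of \cite{BLO} asserts a Gaussian limit when the sample mean fluctuates between two strata, and this holds only if two constants, one for each stratum, agree. We prove the correct statement in all cases and give an example where the constants differ.

Several ingredients have antecedents. Lemma \ref{lem:dist} recasts the description of geodesics in \cite{MO} and \cite{OP}, and its multipliers are akin to the flows used in \cite{OP} and \cite{MOP}; we have not met this single minimisation elsewhere. Derivatives of the Fr\'echet function along and across a stratum are studied in \cite{SPM}, and the constancy of the transverse derivative along the stratum is noted in \cite{LVNH}. That folded averages decide which stratum contains the sample mean goes back to \cite{HH} (cf.\ also \cite{BL} and \cite{J}). Lemma \ref{lem:quad} is a version of the familiar comparison argument for convex $M$-estimators (cf.\ \cite{N}, \cite{HP} and \cite{B}). All four lemmas are proved in full.

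\vskip 6pt
Section 2 contains the distance formula and the expansion along a stratum. Section 3 deals with means in a top-dimensional stratum. Section 4 adds the expansion across a stratum of co-dimension one and derives the limits there. We close with a remark on higher co-dimension.

\section{The distance function and the log map}

Consider rooted trees with $m+2$ labelled leaves, $m\geqslant1$. An \textit{edge-type} is a set of at least two, but not all, of the leaves, and two edge-types are \textit{compatible} if they are nested or disjoint. A tree is a non-negative row vector, indexed by the edge-types, whose \textit{edges}, the indices of its non-zero coordinates, are pairwise compatible. The trees with edge set $\Sigma$ form the stratum $\Or(\Sigma)$, of co-dimension $m-|\Sigma|$. The space $\Tm$ of all trees carries the length metric $d$ induced by the Euclidean norm $\|\cdot\|$. We write $x_e$, $t_e$ and $t^*_e$ for the coordinates of trees $x$, $T$ and $T^*$, and put $\|A\|_x=(\sum_{e\in A}x_e^2)^{1/2}$ and $a^\pm=\max\{0,\pm a\}$.

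The space $\Tm$ is complete and $CAT(0)$ (cf.\ \cite[Lemma 4.1]{BHV}). We use the following consequences (cf.\ \cite{BH} and \cite{S}). Geodesics are unique and depend continuously on their end points. If $c$ is a unit speed geodesic, then $d(c(\tau),T)^2-\tau^2$ is convex in $\tau$. Hence a finite Fr\'echet function is convex along geodesics, and it has a unique minimiser.

Given trees $x$ and $T$, a \textit{conflict} is an incompatible pair $(e,f)$, where $e$ is an edge of $x$ and $f$ an edge of $T$. Let $A$ and $B$ be the sets of first and second members of conflicts, so that $T$ vanishes on $A$ and $x$ vanishes on $B$. A \textit{weighting} is a vector $\lambda\in(0,\infty)^{A\cup B}$ with $\lambda_e\geqslant\lambda_f$ for every conflict $(e,f)$. Its \textit{cost} is
\[\Psi_x(\lambda)=\sum_{e\in A}\lambda_ex_e^2+\sum_{f\in B}\frac{t_f^2}{\lambda_f}.\]
The conflicts and weightings depend only on the strata of $x$ and $T$.

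\begin{lemma}\label{lem:dist}
There is a unique weighting $\lambda(x,T)$ of least cost, and
\[d(x,T)^2=\|x-T\|^2+\min_\lambda\Psi_x(\lambda).\]
If $s_g=1/(1+\lambda_g(x,T))$, the geodesic $c:[0,1]\to\Tm$ from $x$ to $T$ is given by
\begin{equation}\label{eq:path}
c_e(\tau)=x_e\frac{(s_e-\tau)^+}{s_e}\quad(e\in A),\qquad c_f(\tau)=t_f\frac{(\tau-s_f)^+}{1-s_f}\quad(f\in B),
\end{equation}
all its other coordinates being affine in $\tau$.
\end{lemma}

\begin{proof}
For any weighting $\lambda$, define a path in this way with $s_g=1/(1+\lambda_g)$. Since $s_e\leqslant s_f$ for each conflict, incompatible edges are never present together, so the path lies in $\Tm$. Its energy $\int_0^1\|\dot c\|^2$ is
\begin{equation}\label{eq:energy}
\sum_{e\in A}\frac{x_e^2}{s_e}+\sum_{f\in B}\frac{t_f^2}{1-s_f}+\sum_{g\notin A\cup B}(x_g-t_g)^2=\|x-T\|^2+\Psi_x(\lambda).
\end{equation}
This is at least $d(x,T)^2$, with equality only if the path is the constant speed geodesic.

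Conversely, let $c$ be that geodesic. Let $s_e$ be the first zero of $c_e$ for $e\in A$, and $s_f$ the last zero of $c_f$ for $f\in B$. For each conflict $0<s_e\leqslant s_f<1$, as otherwise $e$ and $f$ would be present together. Thus $\lambda_g=(1-s_g)/s_g$ is a weighting. By the Cauchy--Schwarz inequality in each coordinate, the energy $d(x,T)^2$ of $c$ is at least \eqref{eq:energy}. So the minimum is attained and has the stated value. Every minimiser yields the geodesic, which determines $s$ and hence the minimiser.
\end{proof}

The log map $\log_x(T)$ is the initial velocity $\dot c(0)$. With $\lambda=\lambda(x,T)$, its coordinates are therefore
\begin{equation}\label{eq:log}
\log_x(T)_g=\begin{cases}-(1+\lambda_g)x_g&\text{if }g\in A,\\0&\text{if }g\in B,\\t_g-x_g&\text{otherwise.}\end{cases}
\end{equation}
The cost is smooth and convex and the constraints are linear. So, by the Karush--Kuhn--Tucker conditions, a weighting is optimal if and only if there are numbers $p_{ef}\geqslant0$, indexed by the conflicts, such that
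\begin{equation}\label{eq:kkt}
x_e^2=\sum_fp_{ef},\qquad t_f^2=\lambda_f^2\sum_ep_{ef},\qquad p_{ef}=0\ \text{ unless }\lambda_e=\lambda_f.
\end{equation}
Summing \eqref{eq:kkt} over a level set $A_j\cup B_j$ of $\lambda$, where $A_j\subseteq A$ and $B_j\subseteq B$, we see that both parts are non-empty and that
\begin{equation}\label{eq:ratio}
\lambda_g(x,T)=\frac{\|B_j\|_T}{\|A_j\|_x}\qquad\text{for }g\in A_j\cup B_j.
\end{equation}
In particular, no weight exceeds $\|T\|$ divided by the length of the shortest edge of $x$. We call any partition of $A\cup B$ into \textit{blocks} $A_j\cup B_j$ satisfying \eqref{eq:ratio} a \textit{support} for $(x,T)$. The level sets form the minimal support of \cite{BLO}, and substituting \eqref{eq:ratio} in \eqref{eq:log} gives the expression for the log map in Theorem 1 there.

\vskip 6pt
From now on we fix a tree $T^*\in\Or(\Sigma)$. Let $\delta$ be the length of its shortest edge, with $\delta=1$ if $\Sigma$ is empty, and let $Z(T)$ be the component of $\log_{T^*}(T)$ in $\R^\Sigma$.

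\begin{definition}
A tree $T$ is regular if a single support serves for $(T^*,T')$ for all $T'$ in an open neighbourhood of $T$ in its stratum. For such a tree and support, $M(T)$ denotes the Hessian at $T^*$ of the function $x\mapsto-\sum_j\|B_j\|_T\|A_j\|_x$ on $\Or(\Sigma)$.
\end{definition}

Explicitly, the entry of $M(T)$ for two edges $e,e'$ in the same set $A_j$ is
\[-\frac{\|B_j\|_T}{\|A_j\|_{T^*}}\left(\boldsymbol1_{\{e=e'\}}-\frac{t^*_et^*_{e'}}{\|A_j\|_{T^*}^2}\right),\]
and all other entries are zero. This is the matrix $M_{T^*}(T)$ of \cite{BLO}. It is negative semi-definite, with norm at most $\|T\|/\delta$.

The theorems of \cite{BLO} assume that $\mu(\mathcal D_{T^*})=0$. Here $\mathcal D_{T^*}$ is the union of the boundaries of the cells on which $\log_{T^*}$ is given by a single algebraic expression, that is, by \eqref{eq:log} and \eqref{eq:ratio} for one support. (This is Definition 2 of \cite{BLO}. It is stated there for top-dimensional strata, and we read it in the same way in co-dimension one.) Trees outside $\mathcal D_{T^*}$ are thus regular, and we shall assume only that $\mu$-almost every tree is regular.

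\begin{lemma}\label{lem:along}
For $v\in\R^\Sigma$ with $\|v\|<\delta$, define $\rho(v)$ by
\[d(T^*+v,T)^2=d(T^*,T)^2-2\langle Z(T),v\rangle+\|v\|^2+\rho(v).\]
Then $|\rho(v)|\leqslant\|T\|\,\|v\|^2/\delta$. If $T$ is regular, then $\rho(v)=-vM(T)v^\top+o(\|v\|^2)$ as $v\to0$.
\end{lemma}

\begin{proof}
Put $u=T^*+v$ and $\lambda^*=\lambda(T^*,T)$. By Lemma \ref{lem:dist}, $d(u,T)^2\leqslant\|u-T\|^2+\Psi_u(\lambda^*)$, with equality at $v=0$. Expanding this quadratic in $v$ and using \eqref{eq:log} gives
\[\rho(v)\leqslant\sum_{e\in A}\lambda_e^*v_e^2\leqslant\|T\|\,\|v\|^2/\delta.\]
Segments in $\Or(\Sigma)$ are geodesics, so $\rho$ is convex. As $\rho(0)=0$, we have $\rho(v)\geqslant-\rho(-v)$, which gives the lower bound.

Let $T$ be regular, with blocks $A_j\cup B_j$. We show that these form a support for $(u,T)$ when $v$ is small, by trading the change in $T^*$ for a change in $T$. Let $p_{ef}$ be multipliers for $\lambda=\lambda(u,T)$, and set
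\[p'_{ef}=p_{ef}\,(t^*_e/u_e)^2,\qquad t'_f=\lambda_f\Big(\sum_ep'_{ef}\Big)^{1/2}\quad(f\in B).\]
Let $T'$ have these coordinates on $B$ and agree with $T$ elsewhere. Then \eqref{eq:kkt} shows that $\lambda=\lambda(T^*,T')$. Each ratio $t'_f/t_f$ lies between the least and the greatest of the $t^*_e/u_e$, so $T'\to T$ as $v\to0$. For small $v$, therefore, the blocks form a support for $T^*$ and every tree near $T'$ in its stratum, and $\lambda$ is constant on each block. A conflict $(e,f)$ joining different blocks must have $\lambda_e>\lambda_f$: otherwise, by \eqref{eq:ratio}, slightly lengthening $f$ in $T'$ would violate its constraint. So $p_{ef}=0$ for such conflicts, and summing \eqref{eq:kkt} over each block gives \eqref{eq:ratio} for $(u,T)$. Hence
\[d(u,T)^2=\|u-T\|^2+2\sum_j\|A_j\|_u\|B_j\|_T\]
for $u$ near $T^*$, and Taylor's theorem completes the proof.
\end{proof}

\section{Fr\'echet means in a top-dimensional stratum}

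Let $\mu$ be a probability measure on $\Tm$ with finite Fr\'echet function, let $T_1,T_2,\dots$ be \textit{iid} with law $\mu$, and let $\hat T_n$ be the sample Fr\'echet mean of $T_1,\dots,T_n$. For a function $W$ on $\Tm$, we write $\E W$ for its integral with respect to $\mu$ and $\bar W_n$ for its average over $T_1,\dots,T_n$. Since $\|T\|=d(0,T)$ and $\|Z(T)\|\leqslant d(T^*,T)$, both $\|T\|$ and $Z(T)$ are square integrable.

The next lemma serves for this section and the following one. Let $\K$ be the tangent cone at $T^*$, the set of vectors $v$ such that $T^*+\epsilon v$ is a tree for all small $\epsilon>0$. When $\|v\|<\delta$, the vector $T^*+v$ is a tree if and only if $v\in\K$.

\begin{lemma}\label{lem:quad}
Suppose that, for $\mu$-almost every $T$ and all $v\in\K$ with $\|v\|\leqslant\delta/2$,
\begin{equation}\label{eq:exp}
d(T^*+v,T)^2-d(T^*,T)^2=-2\langle W(T),v\rangle+vQ(T)v^\top+R(v,T).
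\end{equation}
Here $W$ is an integrable vector, $Q\geqslant I$ is an integrable symmetric matrix, and $|R(v,T)|/\|v\|^2$ is bounded by an integrable function of $T$ and tends to zero as $v\to0$. Then $T^*$ is the Fr\'echet mean of $\mu$ if and only if $\langle\E W,v\rangle\leqslant0$ for all $v\in\K$.

Assume that this holds, put $q_n(v)=v(\E Q)v^\top-2\langle\bar W_n,v\rangle$, and suppose that $w_n\in\K$ satisfies
\begin{equation}\label{eq:growth}
q_n(v)\geqslant q_n(w_n)+\|v-w_n\|^2\qquad\text{for all }v\in\K.
\end{equation}
Then, almost surely, $w_n\to0$ and $\hat T_n-T^*=w_n+o(\|w_n\|)$.
\end{lemma}

\begin{proof}
Let $\omega_r(T)$ be the supremum of $|R(v,T)|/\|v\|^2$ over $0<\|v\|\leqslant r$. By dominated convergence, $\E\omega_r\to0$ as $r\to0$. So the integral of \eqref{eq:exp} is $-2\langle\E W,v\rangle+v(\E Q)v^\top+o(\|v\|^2)$. The first assertion follows, because a local minimum of the convex Fr\'echet function is global.

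Let $\Delta_n(v)$ be the sample average of \eqref{eq:exp}. Fix $0<\epsilon<1/4$ and choose $r\leqslant\delta/2$ with $\E\omega_r<\epsilon$. By the strong law for $Q$ and $\omega_r$, almost surely for all large $n$,
\[|\Delta_n(v)-q_n(v)|\leqslant\epsilon\|v\|^2\qquad\text{for }v\in\K,\ \|v\|\leqslant r.\]
Also $q_n(v)\geqslant\|v\|^2-2\|\bar W_n-\E W\|\,\|v\|$ on $\K$. As $q_n(w_n)\leqslant q_n(0)=0$, this gives $w_n\to0$. It also gives $\Delta_n>0$ on the sphere $\|v\|=r$ for large $n$. By convexity, the geodesic from $T^*$ to $\hat T_n$ cannot then meet that sphere, so $v_n=\hat T_n-T^*$ has $\|v_n\|<r$. Since $\Delta_n(v_n)\leqslant\Delta_n(w_n)$,
\begin{align*}
\|v_n-w_n\|^2\leqslant q_n(v_n)-q_n(w_n)&\leqslant\epsilon\left(\|v_n\|^2+\|w_n\|^2\right)\\
&\leqslant2\epsilon\|v_n-w_n\|^2+3\epsilon\|w_n\|^2.
\end{align*}
Thus $\|v_n-w_n\|^2\leqslant6\epsilon\|w_n\|^2$ for all large $n$. Now let $\epsilon\to0$ along a sequence.
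\end{proof}

This gives Theorem 2 of \cite{BLO}, without the assumption made there that the matrix $H$ below is invertible.

\begin{theorem}\label{thm:top}
Suppose that the Fr\'echet mean $T^*$ of $\mu$ lies in a top-dimensional stratum and that $\mu$-almost every tree is regular. Then $H=I-\E M$ is positive definite and
\[\sqrt n\,(\hat T_n-T^*)\dto N(0,H^{-1}VH^{-1}),\]
where $V$ is the covariance matrix of $\log_{T^*}(T_1)$.
\end{theorem}

\begin{proof}
Here $\K=\R^\Sigma$ and $Z=\log_{T^*}$. By Lemma \ref{lem:along}, Lemma \ref{lem:quad} applies with $W=Z$ and $Q=I-M\geqslant I$. So $\E Z=0$, and $w_n=\bar Z_nH^{-1}$ satisfies \eqref{eq:growth}, since $q_n(v)-q_n(w_n)=(v-w_n)H(v-w_n)^\top$. The result follows from the central limit theorem for $\bar Z_n$.
\end{proof}

\section{Fr\'echet means in a stratum of co-dimension one}

Now let $|\Sigma|=m-1$. The tree $T^*$ has one vertex of degree four, whose three resolutions give the only edge-types $\alpha,\beta,\gamma$ outside $\Sigma$ that are compatible with all of $\Sigma$. They are pairwise incompatible. We call $\Or(\Sigma)$ the \textit{spine} and $\Or(\Sigma\cup\{i\})$ the \textit{$i$-stratum}, for $i=\alpha,\beta,\gamma$. The cone $\K$ consists of the vectors in $[0,\infty)^3\times\R^\Sigma$ with at most one of their first three coordinates non-zero.

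By \eqref{eq:log}, the $i$-coordinate of $\log_{T^*}(T)$ is simply $t_i$. Put
\[I_i=\int t_i\,d\mu(T),\qquad\xi_\alpha(T)=t_\alpha-t_\beta-t_\gamma,\]
and define $\xi_\beta$ and $\xi_\gamma$ symmetrically. Then the $I_i$ are the integrals so denoted in \cite{BLO}, the folded log map $F_\alpha\circ\log_{T^*}$ there is $(\xi_\alpha,Z)$, and the spine component $\log^s_{T^*}$ is $Z$.

Given $T$, let $C$ be the set of its edges that are incompatible both with $\alpha$ and with some edge of $\Sigma$. For a weighting $\lambda$, let $k(\lambda)=\max_{f\in C}\lambda_f$, with $k=0$ if $C$ is empty. Define
\[\kappa_\alpha(T)=\begin{cases}k(\lambda(T^*,T))&\text{if }t_\beta=t_\gamma=0,\\0&\text{otherwise,}\end{cases}\]
and define $\kappa_\beta$ and $\kappa_\gamma$ symmetrically. The following lemma, which holds equally for $\beta$ and $\gamma$, needs no regularity.

\begin{lemma}\label{lem:across}
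Let $u\in\Or(\Sigma)$ with $\|u-T^*\|\leqslant\delta/2$, and let $x$ be obtained from $u$ by adding the edge $\alpha$ with length $a>0$. Then
\[d(x,T)^2=d(u,T)^2-2a\,\xi_\alpha(T)+(1+\kappa)a^2,\]
where $0\leqslant\kappa\leqslant2\|T\|/\delta$, and $\kappa\to\kappa_\alpha(T)$ as $x\to T^*$.
\end{lemma}

\begin{proof}
Put $b=t_\beta+t_\gamma$. An edge of $T$ that is incompatible with $\alpha$ either lies in $C$ or is one of $\beta,\gamma$, and $T$ has at most one of the latter. So a weighting for $(x,T)$ consists of a weighting $\lambda$ for $(u,T)$, a weight $\ell\geqslant k(\lambda)$ for $\alpha$ and, if $b>0$, a weight at most $\ell$ for the edge $\beta$ or $\gamma$, which is best taken equal to $\ell$. The extra cost is $\ell a^2+b^2/\ell$, and its infimum over $\ell$ is
\[2ab+a^2\phi(\lambda),\qquad\text{where}\quad\phi(\lambda)=\inf_{\ell>k(\lambda)}\frac{(\ell-b/a)^2}{\ell}\in[0,k(\lambda)].\]
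This remains correct, with value zero, if $\alpha$ is in no conflict. Since $\|x-T\|^2=\|u-T\|^2-2at_\alpha+a^2$, Lemma \ref{lem:dist} gives the stated identity with
\[\kappa a^2=\min_\lambda\left\{\Psi_u(\lambda)+a^2\phi(\lambda)\right\}-\min_\lambda\Psi_u(\lambda).\]
The first minimum is attained at the restriction $\lambda^x$ of $\lambda(x,T)$, and the second at $\lambda^u=\lambda(u,T)$. Inserting each minimiser into the other problem, we obtain
\[0\leqslant\phi(\lambda^x)\leqslant\kappa\leqslant\phi(\lambda^u)\leqslant k(\lambda^u)\leqslant2\|T\|/\delta.\]
If $b>0$, then $\phi(\lambda^u)=0$ as soon as $b/a>2\|T\|/\delta$. If $b=0$, then $\phi=k$, and for $f\in C$ both $\lambda^x_f$ and $\lambda^u_f$ tend to $\lambda_f(T^*,T)$. This is because geodesics depend continuously on their end points and, by \eqref{eq:path}, $\int_0^1c_f=t_f(1-s_f)/2$.
\end{proof}

Suppose that $\mu$-almost every tree is regular. Lemmas \ref{lem:along} and \ref{lem:across} together give \eqref{eq:exp}, with $|R(v,T)|\leqslant2\|T\|\,\|v\|^2/\delta$ and
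\[W=(\xi_\alpha,\xi_\beta,\xi_\gamma,Z),\qquad Q=\diag\{1+\kappa_\alpha,\,1+\kappa_\beta,\,1+\kappa_\gamma,\,I-M\}.\]
By Lemma \ref{lem:quad}, $T^*$ is the Fr\'echet mean of $\mu$ if and only if $\E Z=0$ and $\E\xi_i\leqslant0$ for each $i$, that is,
\begin{equation}\label{eq:ineq}
I_\alpha\leqslant I_\beta+I_\gamma,\qquad I_\beta\leqslant I_\gamma+I_\alpha,\qquad I_\gamma\leqslant I_\alpha+I_\beta.
\end{equation}
Write
\[h_i=1+\E\kappa_i,\qquad H_s=I-\E M,\qquad H_\alpha=\diag\{h_\alpha,H_s\}.\]
Thus $H_\alpha$ is the expected Hessian of $\frac12d(\cdot,T)^2$ at $T^*$, taken from within the $\alpha$-stratum, and its inverse is the matrix called $A$ in \cite[Theorem 3]{BLO}. Let $V$ and $V_s$ be the covariance matrices of $(\xi_\alpha(T_1),Z(T_1))$ and of $Z(T_1)$, and let
\[\eta=(\eta_1,\dots,\eta_m)\sim N(0,H_\alpha^{-1}VH_\alpha^{-1}).\]
For a tree near $T^*$, we list its coordinate off the spine first. Up to relabelling, the four cases below are exhaustive.

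\begin{theorem}\label{thm:one}
Suppose that the Fr\'echet mean $T^*$ of $\mu$ lies in a stratum $\Or(\Sigma)$ of co-dimension one and that $\mu$-almost every tree is regular. In what follows, `eventually' means almost surely for all large $n$.
\begin{enumerate}
\item[$(a)$] If the inequalities \eqref{eq:ineq} are all strict, then $\hat T_n$ eventually lies in the spine, and the spine coordinates of $\sqrt n\,(\hat T_n-T^*)$ converge in distribution to $N(0,H_s^{-1}V_sH_s^{-1})$.
\item[$(b)$] If only the first is an equality, then $\hat T_n$ eventually lies in the union of the spine and the $\alpha$-stratum, and
\[\sqrt n\,(\hat T_n-T^*)\dto(\eta_1^+,\eta_2,\dots,\eta_m).\]
\item[$(c)$] If only the first two are equalities, then $\hat T_n$ eventually lies in the union of the spine and the $\alpha$- and $\beta$-strata. Counting the length of $\alpha$ positively and that of $\beta$ negatively in the first coordinate,
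\[\sqrt n\,(\hat T_n-T^*)\dto\Big(\eta_1^+-\frac{h_\alpha}{h_\beta}\,\eta_1^-,\ \eta_2,\dots,\eta_m\Big).\]
\item[$(d)$] If all three are equalities, then the conclusion of $(a)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrix $\E Q$ is block diagonal, so the minimiser of $q_n$ over the convex set $[0,\infty)^3\times\R^\Sigma$ is
\begin{equation}\label{eq:wn}
w_n=\left(\frac{(\bar\xi_{\alpha,n})^+}{h_\alpha},\ \frac{(\bar\xi_{\beta,n})^+}{h_\beta},\ \frac{(\bar\xi_{\gamma,n})^+}{h_\gamma},\ \bar Z_nH_s^{-1}\right).
\end{equation}
It satisfies \eqref{eq:growth} because $\E Q\geqslant I$. It lies in $\K$ because any two of the $\xi_i$ have non-positive sum. Hence $\hat T_n-T^*=w_n+o(\|w_n\|)$ almost surely, by Lemma \ref{lem:quad}.

Eventually $\|\hat T_n-T^*\|\leqslant\delta/2$. If $\hat T_n$ then has the edge $i$, we must have $\bar\xi_{i,n}>0$. Otherwise, by Lemma \ref{lem:across} and since $\kappa\geqslant0$, contracting that edge would reduce the sample Fr\'echet function. So, if $\E\xi_i<0$ or if $\xi_i=0$ almost everywhere, the $i$-coordinates of both $\hat T_n$ and $w_n$ eventually vanish.

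It remains to apply the central limit theorem to \eqref{eq:wn}. It gives $\sqrt n\,\bar Z_nH_s^{-1}\dto N(0,H_s^{-1}V_sH_s^{-1})$ and, when $\E\xi_\alpha=0$, also $\sqrt n\,(\bar\xi_{\alpha,n},\bar Z_n)H_\alpha^{-1}\dto\eta$. This proves $(a)$ and $(b)$. In case $(c)$, adding the two equalities gives $I_\gamma=0$, so that $\xi_\beta=-\xi_\alpha$ almost everywhere. The signed first coordinate of $w_n$ is then $(\bar\xi_{\alpha,n})^+/h_\alpha-(\bar\xi_{\alpha,n})^-/h_\beta$, as required. In case $(d)$, all the $I_i$ are zero, so all the $\xi_i$ vanish almost everywhere.
\end{proof}

Parts $(a)$, $(b)$ and $(d)$ are those of \cite[Theorem 3]{BLO}, where the strata in $(b)$ and $(c)$ must be understood to include the spine. In case $(c)$ the limit stated there is $\eta$ itself, the argument using one matrix on both sides of the spine. In that case $I_\alpha=I_\beta>0$, so $\eta_1$ is non-degenerate, and that statement holds if and only if $h_\alpha=h_\beta$. A dependence on the adjacent stratum is in keeping with the directional limits used later in \cite{BL}, and we claim no priority for it. The following example shows that it does occur.

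\begin{ex}
Take five leaves, and write $12$ for $\{1,2\}$ and so on. Let $T^*$ have edges $12$ and $34$, each of length $1$, so that $\alpha=125$, $\beta=1234$ and $\gamma=345$. Let $\mu$ be uniform on three binary trees $S_\alpha$, $S_\beta$ and $S$. For $i=\alpha,\beta$, the tree $S_i$ has edges $12,34,i$ of lengths $5,4,1$. The tree $S$ has edges $15,135,1235$ of lengths $7,3,4$.

The trees $S_i$ have no conflict with $T^*$. The conflicts of $T^*$ and $S$ are
\[(12,15),\quad(12,135),\quad(34,135),\quad(34,1235).\]
Ignoring the second, the optimal weights are $7$ on $12$ and $15$, and $5$ on $34$, $135$ and $1235$. These satisfy the ignored constraint strictly, so they are optimal and the support is unchanged by small changes in $S$. Thus all three trees lie outside $\mathcal D_{T^*}$.

We have $Z(S)=(-8,-6)$ and $Z(S_i)=(4,3)$, so $\E Z=0$. Also $I_\alpha=I_\beta=1/3$ and $I_\gamma=0$. Hence $T^*$ is the Fr\'echet mean and we are in case $(c)$. The only edge of $S$ incompatible with $\alpha$ is $135$, whereas $\beta$ is incompatible with $15$. So $\kappa_\alpha(S)=5$ and $\kappa_\beta(S)=7$, which gives $h_\alpha=8/3$ and $h_\beta=10/3$. The first coordinate of $\sqrt n\,(\hat T_n-T^*)$ therefore converges in distribution to
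\[\tfrac38\,\zeta^+-\tfrac3{10}\,\zeta^-,\qquad\zeta\sim N(0,\tfrac23).\]
This has median zero and positive mean, and so is not Gaussian.
\end{ex}

\section{A remark on higher co-dimension}

Lemmas \ref{lem:dist}, \ref{lem:along} and \ref{lem:quad} place no restriction on the stratum of $T^*$. Co-dimension one enters through the fact that a nearby tree has at most one new edge. This makes the first order term in Lemma \ref{lem:across} linear and the minimiser \eqref{eq:wn} explicit. In higher co-dimension, several new edges may share a block, and the first order term then involves the Euclidean norm of their lengths. The expansion \eqref{eq:exp} is no longer available in general, and we make no claim about that case, for which we refer to \cite{BL} and \cite{MMT}.

\end{document}
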